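\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\aan}{\mathcal{A}(\alpha,n)}
\newcommand{\ran}{\Theta_d^{\mathrm{ran}}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\title{The optimal compliance-location problem\\ in high dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

{\bf Abstract:} We study how to place $n$ equal Dirichlet balls of prescribed total volume in a domain of $\R^d$ so as to minimize the compliance. As $n\to\infty$ the problem is governed by a function $\theta$, which Buttazzo, Santambrogio and Varchon introduced and computed for $d=1$. We determine $\theta$ asymptotically as $d\to\infty$, by an explicit formula, and show that independent random centres are asymptotically optimal among all configurations. This identifies the optimal density of the centres under a non-uniform load. We also find the sharp asymptotics of the largest first eigenvalue and of the smallest maximal displacement. The main step is a lower bound, valid for every configuration, on the probability that a Brownian particle avoids the balls.

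\bigskip

{\bf Math Subject Classification numbers:} 49Q10, 49J45, 60J65, 60E15, 52C17.

\section{Introduction}\label{sec1}

Problems of optimal location with many small resources usually split into two parts. A $\Gamma$-convergence argument reduces the search for the optimal density to a cell problem (see \cite{BJR} for the average distance). The cell problem, which asks for the best microscopic arrangement, must then be solved among all configurations. The second part is the harder one, and above dimension two it is seldom within reach.

For the compliance, the first part was carried out by Buttazzo, Santambrogio and Varchon \cite{BSV}. They fix a membrane on $n$ balls of radius $\alpha n^{-1/d}$ and express the limit problem through a function $\theta(\alpha)$, the least rescaled compliance under a uniform load. The optimal density depends on the whole graph of $\theta$. They compute $\theta$ for $d=1$, estimate it for small $\alpha$, and ask for its value and for explicit minimizing sequences, proposing regular grids as candidates.

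Recent progress on related cell problems has been concentrated in the plane. Computer-assisted proofs that the triangular lattice is optimal for point charges have been announced in \cite{OAI,MS}, and \cite{BBV} proves its optimality for a torsion problem with small discs and an inradius constraint. These arguments rest on planar Voronoi or Delaunay decompositions. To our knowledge, the literature contains no sharp evaluation of $\theta$ for $d\ge3$ when the balls occupy a fixed, not small, part of the volume.

In this paper we solve the problem asymptotically in high dimension (see Section \ref{sec2}). The natural parameter is the total volume $\rho=\omega_d\alpha^d$ of the balls, where $\omega_d$ is the volume of the unit ball. We prove that, as $d\to\infty$,
$$\theta(\alpha)\sim\frac{\alpha^2}{d^2}\int_0^\infty e^{-\rho H(t)}\,dt,\qquad H(t)=(2+t)\,\Phi\big(\sqrt{t/2}\big)+\sqrt{t/\pi}\;e^{-t/4},$$
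uniformly for $0<\rho\le d^{1/4}$, where $\Phi$ is the standard normal distribution function. The same value is reached by independent uniform centres, so no grid does better to leading order. In a slightly weaker form the result holds up to $\rho=d/(\log d)^4$. Apart from logarithmic factors this is the whole range of interest, because Rogers' covering theorem \cite{Rog} gives $\theta=0$ once $\rho$ exceeds $(1+o(1))\,d\log d$.

Random configurations are known to be asymptotically optimal in high dimension for quantization \cite{Zad} and for a range of Gaussian pair energies \cite{CdC}. In the first case the lower bound comes from replacing cells by balls, and in the second from linear programming. Here the comparison with spherical cells gives nothing once $\rho\ge1$, and the compliance is not a pair energy. Even the volume left uncovered by the balls is the subject of an old problem of Erd\H os, Few and Rogers \cite{EFR}. Hoehner and Kur \cite{HK} treated its analogue for antipodal families of spherical caps by Gaussian correlation, and this is the earlier work closest to our method. For the compliance we need more than the uncovered volume: we must bound the probability that a whole Brownian path avoids the balls, with no symmetry available.

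The idea of the proof (Section \ref{sec3}) is as follows. In high dimension the squared norm of a Brownian path is almost deterministic. Avoiding one ball is therefore, up to a small error, a \emph{convex} condition on the path. After the path has run freely for a while, each ball is also unlikely to be hit. Finally, convex events of Gaussian probability close to one cannot be negatively correlated by more than a negligible amount. We derive this last fact from Royen's theorem \cite{Roy}, adapting ideas of Nakamura and Tsuji \cite{NT}. Section \ref{sec4} studies the limit function. Section \ref{sec5} treats two other classical criteria, the first eigenvalue and the maximal displacement.

All our statements are asymptotic in $d$. They do not give $\theta$ in a fixed dimension, and they do not decide whether exact minimizers are periodic.

\section{Locating balls in high dimension}\label{sec2}

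We use the notation of \cite{BSV}. For a bounded open set $\Omega\subset\R^d$, the class $\aan(\Omega)$ consists of the traces on $\overline\Omega$ of unions of $n$ closed balls of radius $r=\alpha n^{-1/d}$, centred in the $r$-neighbourhood of $\Omega$. Given $f\ge0$ in $L^2(\Omega)$, let $u_{f,\Sigma,\Omega}\in H^1_0(\Omega\setminus\Sigma)$ solve $-\Delta u=f$, and let $F(\Sigma,f,\Omega)=\int fu_{f,\Sigma,\Omega}$ be the compliance. With $I^d=(0,1)^d$,
$$\theta(\alpha)=\liminf_{n\to\infty}\ n^{2/d}\min\big\{F(\Sigma,1,I^d):\Sigma\in\aan(I^d)\big\}.$$
We normalize this function by setting
$$\Theta_d(\rho)=\frac{d^2}{\alpha^2}\,\theta(\alpha),\qquad \rho=\omega_d\alpha^d.$$
We define $\ran(\rho)$ in the same way, replacing the minimum by the expectation over $n$ independent centres uniformly distributed in $I^d$. Clearly $\Theta_d\le\ran$.

To introduce the limit, let $w$ be a real Brownian motion with $w_0=0$ and $\E w_s^2=2s$, and put
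\begin{equation}\label{defH}
m(t)=\max_{0\le s\le t}(w_s-s),\qquad H(t)=\E\,e^{m(t)},\qquad \Theta(\rho)=\int_0^\infty e^{-\rho H(t)}\,dt.
\end{equation}
The closed form of $H$ given in the Introduction is checked in Section \ref{sec4}. Our main result is the following.

\begin{teo}\label{main}
As $d\to\infty$,
\begin{equation}\label{ratio}
\frac{\Theta_d(\rho)}{\Theta(\rho)}\to1\quad\text{and}\quad\frac{\ran(\rho)}{\Theta(\rho)}\to1,\qquad\text{uniformly for }0<\rho\le d^{1/4}.
\end{equation}
Moreover, there is a sequence $\ve_d\to0$ such that, for large $d$ and all $0<\rho\le d/(\log d)^4$,
\begin{equation}\label{sandwich}
\Theta\big((1+\ve_d)\rho\big)\le\Theta_d(\rho)\le\ran(\rho)\le\Theta\big((1-\ve_d)\rho\big).
\end{equation}
\end{teo}

This follows from a finer statement about Brownian motion. Dilate $I^d$ so that the balls have radius one. We obtain a cube $Q=(0,\ell)^d$ and a family $X$ of $n$ centres, with $n\omega_d=\rho|Q|$. Let $D_X=Q\setminus\bigcup_{p\in X}\overline{B(p,1)}$, and write $\av{\cdot}$ for the average over $x\in Q$. Let $b$ be a Brownian motion in $\R^d$ whose coordinates are independent copies of $w$. Define
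$$\tau_x=\inf\{s\ge0:x+b_s/d\notin D_X\},\qquad S_X(t)=\av{\P(\tau_x>t)}.$$
The process $b/d$ has generator $d^{-2}\Delta$, so the solution of $-\Delta u=1$ in $H^1_0(D_X)$ is $u(x)=d^{-2}\E\tau_x$. Undoing the dilation gives
\begin{equation}\label{repr}
\frac{d^2}{\alpha^2}\,n^{2/d}F(\Sigma,1,I^d)=\av{\E\tau_x}=\int_0^\infty S_X(t)\,dt.
\end{equation}

\begin{teo}\label{survival}
There is an absolute constant $C$ such that, for large $d$, all $0<\rho\le d/(\log d)^4$ and all $t\ge0$,
\begin{equation}\label{lowerS}
\liminf_{n\to\infty}\ \inf_XS_X(t)\ \ge\ \exp\Big(-\Big(1+\frac C{\sqrt{\log d}}\Big)\rho H(t)\Big).
\end{equation}
If the centres are independent and uniform in $Q$, then as $d\to\infty$
\begin{equation}\label{upperS}
\lim_{n\to\infty}\E\,S_X(t)\le(1+o(1))\,e^{-\rho H(t)},
\end{equation}
uniformly for $0<\rho\le d^{1/4}$ and $0\le t\le\frac18\log d$.
\end{teo}

Two consequences are worth stating in words.
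\begin{itemize}
\item For fixed $\rho$, independent centres asymptotically minimize the heat content of the perforated cube at every given time, and not only its time integral, the compliance.
\item By \eqref{sandwich}, the whole benefit of optimizing the positions is matched by a relative increase $o(1)$ in the total volume of randomly placed balls.
\end{itemize}

We now turn to a general load. By \cite[Theorem 2.2 and Proposition 4.1]{BSV}, the functionals $n^{2/d}F(\Sigma,f,\Omega)$, regarded as functions of the empirical measure of the centres, $\Gamma$-converge in the weak* topology of probability measures on $\overline\Omega$ to
$$F(\mu)=\int_\Omega f^2\mu_a^{-2/d}\,\theta\big(\alpha\mu_a^{1/d}\big)\,dx=\frac{\alpha^2}{d^2}\int_\Omega f^2\,\Theta_d(\rho\mu_a)\,dx.$$
Here $\mu_a$ is the density of the absolutely continuous part of $\mu$, and $\Theta_d(0)=\Theta(0)=+\infty$. Every limit distribution of optimal centres minimizes $F$. Theorem \ref{main} identifies these minimizers.

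\begin{teo}\label{density}
Fix $\rho>0$ and $0<f_0\le f_1$. Let $\Omega\subset\R^d$ be bounded and open with $|\Omega|=1$, and let $f_0\le f\le f_1$. Define the probability density $\mu_*$ on $\Omega$ by
\begin{equation}\label{law}
f(x)^2\int_0^\infty H(t)\,e^{-\rho\mu_*(x)H(t)}\,dt=c_*,
\end{equation}
where the constant $c_*$ is determined by $\int_\Omega\mu_*=1$. Then, as $d\to\infty$ and uniformly in $\Omega$ and $f$,
$$\min F=\frac{\alpha^2}{d^2}\Big(\int_\Omega f^2\,\Theta(\rho\mu_*)\,dx+o(1)\Big),$$
and the total variation distance between $\mu_*\,dx$ and any minimizer of $F$ tends to zero.
\end{teo}

\begin{proof}
Equation \eqref{law} reads $-f^2\Theta'(\rho\mu_*)=c_*$. By Proposition \ref{propTheta}, $-\Theta'$ is a decreasing bijection of $(0,\infty)$, so $\mu_*$ is well defined. Since $\mu_*$ has mean one, $c_*$ lies between $f_0^2|\Theta'(\rho)|$ and $f_1^2|\Theta'(\rho)|$. Hence $\mu_*$ takes values in a compact subset of $(0,\infty)$ depending only on $\rho,f_0,f_1$. As $\Theta''>0$, there is $\kappa=\kappa(\rho,f_0,f_1)>0$ such that, for all $z\ge0$,
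$$f^2\big(\Theta(\rho z)-\Theta(\rho\mu_*)\big)+c_*\rho\,(z-\mu_*)\ge\kappa\min\big\{|z-\mu_*|,|z-\mu_*|^2\big\}.$$
Put $J(\mu)=\int f^2\Theta(\rho\mu_a)$. Integrating with $z=\mu_a$ and using $\int\mu_a\le1$, we get
\begin{equation}\label{coerc}
J(\mu)-J(\mu_*)\ge\kappa\int_\Omega\min\big\{|\mu_a-\mu_*|,|\mu_a-\mu_*|^2\big\}\,dx.
\end{equation}
For $z\ge d^{1/4}$, both $\Theta_d(z)$ and $\Theta(z)$ are at most $3e^{1-z}$, by \eqref{largerho} and \eqref{Thetabounds} below. Together with \eqref{ratio}, this gives $|\Theta_d-\Theta|\le o(1)(\Theta+1)$ on $(0,\infty)$. Thus $|d^2\alpha^{-2}F-J|\le o(1)(J+f_1^2)$ wherever $J$ is finite, and $F=+\infty$ elsewhere. The formula for $\min F$ follows, and every minimizer satisfies $J(\mu)\le J(\mu_*)+o(1)$. By \eqref{coerc}, $\|\mu_a-\mu_*\|_{L^1}\to0$. The mass of the singular part then tends to zero as well.
\end{proof}

\section{The asymptotic result}\label{sec3}

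We prove the lower bound first and then estimate random configurations. The elementary properties of $H$ and $\Theta$ that we use, in particular $1+t\le H(t)\le2+t$, are proved independently in Section \ref{sec4}.

From now on $d$ is large, $L=\log d$, and $C,c$ are positive absolute constants. The limit $n\to\infty$ is always taken first. The symbol $o_n(1)$ denotes a quantity which vanishes in that limit, uniformly in $X$, while $o(1)$ refers to $d\to\infty$.

For a centre $p$ and a point $x$, write
$$p-x=r_pe_p,\qquad|e_p|=1,\qquad y_p=\frac d2(r_p^2-1).$$
Both the lower and the upper estimates start from the identity
\begin{equation}\label{expand}
\frac d2\Big(\Big|x+\frac{b_s}d-p\Big|^2-1\Big)=y_p-r_p\,e_p\cdot b_s+\frac{|b_s|^2}{2d},
\end{equation}
whose last term is close to $s$. We also use the standard maximal inequalities
\begin{equation}\label{doob}
\P\Big(\max_{s\le t}w_s>a\Big)\le e^{-a^2/(4t)},\qquad\big(\E e^{\beta m(t)}\big)^{1/\beta}\le\frac\beta{\beta-1}\,e^{(\beta-1)t},
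\end{equation}
for $a>0$ and $\beta>1$. The second is Doob's inequality for the martingale $e^{w_s-s}$.

In view of Section \ref{sec5}, we state the main estimate for $k$ particles with a common starting point. Let $H_k(t)=\E\max_{j\le k}e^{m_j(t)}$, where the $m_j$ are independent copies of $m$. Thus $H_k\ge1$ and $H_1=H$.

\begin{prop}\label{key}
Let $0\le t\le L$, $1\le k\le d$, $\rho\ge1/d$ and $\rho H_k(t)\le2d/L^3$. Then, for every $X$,
$$\av{\P(\tau_x>t)^k}\ge\exp\Bigg(-\Bigg(1+CL\sqrt{\frac{\rho H_k(t)+L}d}\Bigg)\rho H_k(t)\Bigg)-o_n(1).$$
\end{prop}

\begin{proof}
Set
$$T=60L,\qquad T'=61L,\qquad\eta=3T'\sqrt{\frac{2\rho H_k(t)+5L}d}.$$
For large $d$ we have $L^2/d\le\eta\le C/\sqrt L\le1$.

\emph{Step 1: a free run of duration $T$.} Let $A(x)$ be the probability that $x+b_s/d$ avoids all the balls for $0\le s\le t$, with no condition on $\partial Q$. Let $b^1,\dots,b^k$ be Brownian motions which coincide with $b$ up to time $T$ and have independent increments afterwards. Let $A_T(x)$ be the probability that all the paths $x+b^j_s/d$ avoid the balls for $T\le s\le T+t$. By the Markov property, $A_T(x)=\E\,A(x+b_T/d)^k$.

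A fixed translation changes the average over $Q$ of a function with values in $[0,1]$ by $o_n(1)$. The average probability of leaving $Q$ before time $t$ is also $o_n(1)$. Hence, by dominated convergence,
\begin{equation}\label{shift}
\av{\P(\tau_x>t)^k}\ge\av{A^k}-o_n(1)\ge\av{A_T}-o_n(1).
\end{equation}

\emph{Step 2: replacing the balls by linear constraints.} Let $G$ be the event that $|b^j_s|^2/(2d)>s-\eta$ for all $j$ and all $s\le T'$. By Lemma \ref{norm} below and the choice of $\eta$,
\begin{equation}\label{bad}
\P(G^c)\le2k\,e^{-d\eta^2/(8T'^2)}\le d^{-3}e^{-2\rho H_k(t)}.
\end{equation}
For fixed $x$ and each $p\in X$, consider the event
$$E_p=\big\{r_p\,e_p\cdot b^j_s>y_p+s-\eta\ \text{ for some }j\text{ and some }s\in[T,T+t]\big\}.$$
If $G$ occurs and no $E_p$ does, then \eqref{expand} shows that all the paths avoid the balls during $[T,T+t]$. Thus
\begin{equation}\label{linear}
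A_T(x)\ge\P\Big(\bigcap_pE_p^c\Big)-\P(G^c).
\end{equation}

\emph{Step 3: each $E_p$ is rare.} By rotation invariance, $\P(E_p)=h(y_p)$ for a function $h$ of one variable. Let $Q'$ be the set of $x\in Q$ such that $y_p\ge-T/2$ for all $p$. Since $r_p^d\le e^{y_p}$,
\begin{equation}\label{goodx}
q:=|Q'|/|Q|\ge1-\rho e^{-T/2}=1-\rho d^{-30}.
\end{equation}
Let $y\ge-T/2$ and $r^2=1+2y/d$. By \eqref{doob},
\begin{equation}\label{tail}
h(y)\le k\exp\Big(-\frac{(y+T-1)^2}{4r^2T'}\Big).
\end{equation}
We have $(y+T-1)/r\ge T/2-1$. For $y\le0$ this holds because $r\le1$, and for $y\ge0$ because $r\le1+y/d\le1+y/(T-1)$. Since $(T/2-1)^2\ge12LT'$, we get $h(y)\le d^{-2}$. By continuity of the paths, $E_p$ is determined by countably many times. Lemma \ref{rare} below therefore applies and gives
\begin{equation}\label{product}
\P\Big(\bigcap_pE_p^c\Big)\ge\exp\Big(-\Big(1+\frac Cd\Big)\sum_ph(y_p)\Big)\qquad\text{for }x\in Q'.
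\end{equation}

\emph{Step 4: the average of the exponent.} We integrate each term of the sum in polar coordinates around its own centre. This gives a bound which no longer depends on $X$:
$$N:=\av{1_{Q'}\sum_ph(y_p)}\le\rho\int_{-T/2}^\infty h(y)\,r^{d-2}\,dy\le\rho\,e^{T/d}\int_{-T/2}^\infty h(y)\,e^y\,dy.$$
Here we used $r^{d-2}\le e^{(1-2/d)y}$. We split the integral at $\bar y=16T'$.

For $y\ge\bar y$, we have $y/r^2\ge\bar y/(1+2\bar y/d)\ge8T'$. Then \eqref{tail} gives $h(y)\le de^{-2y}$, and this range contributes at most $de^{-\bar y}\le d^{-2}$.

For $-T/2\le y\le\bar y$ and $s\in[T,T+t]$, the number $z=y+s-\eta$ lies in $(0,\bar y+T']$, and $r\le1+\bar y/d$. Hence $z/r\ge z-\eta'$, where $\eta'=\bar y(\bar y+T')/d\le C\eta$. Fix a unit vector $e$ and put
$$M=\max_{j\le k}\ \max_{T\le s\le T+t}\,(e\cdot b^j_s-s).$$
Then $h(y)\le\P(M>y-\eta-\eta')$, so this range contributes at most $e^{\eta+\eta'}\E e^M$. By independence of the increments, $\E e^M=\E e^{w_T-T}\cdot H_k(t)=H_k(t)$. Altogether,
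$$N\le(1+C\eta)\,\rho H_k(t).$$

\emph{Conclusion.} We average \eqref{product} over $Q'$ and use Jensen's inequality. By \eqref{goodx} and $\rho\le d$,
$$\av{\P\Big(\bigcap_pE_p^c\Big)}\ge q\exp\Big(-\Big(1+\frac Cd\Big)\frac Nq\Big)\ge e^{-(1+C\eta)\rho H_k(t)}.$$
For large $d$ we have $C\eta\le1$, so \eqref{bad} and \eqref{linear} give $\av{A_T}\ge(1-d^{-3})e^{-(1+C\eta)\rho H_k(t)}$. Since $\rho\ge1/d$, the factor $1-d^{-3}$ can be absorbed by increasing $C$. The statement now follows from \eqref{shift}.
\end{proof}

We now prove the lemmas used above.

\begin{lem}\label{norm}
For $0<\eta\le t$,
$$\P\Big(\max_{s\le t}\Big|\frac{|b_s|^2}{2d}-s\Big|\ge\eta\Big)\le2e^{-d\eta^2/(8t^2)}.$$
\end{lem}

\begin{proof}
The process $Y_s=|b_s|^2/(2d)-s$ is a martingale. For $|\lambda|\le d/(4t)$,
$$\E e^{\lambda Y_t}=e^{-\lambda t}(1-2\lambda t/d)^{-d/2}\le e^{2\lambda^2t^2/d}.$$
Apply Doob's maximal inequality to $e^{\lambda Y}$ with $\lambda=\pm\eta d/(4t^2)$.
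\end{proof}

Let $\gamma$ be the standard Gaussian measure on a Euclidean space. Royen's theorem \cite{Roy} states that $\gamma(K\cap K')\ge\gamma(K)\gamma(K')$ whenever $K,K'$ are convex and symmetric about the origin. By integration over level sets and induction, it gives
\begin{equation}\label{gci}
\int\prod_ig_i\,d\gamma\ge\prod_i\int g_i\,d\gamma
\end{equation}
for finitely many bounded, even, log-concave functions $g_i\ge0$.

Our sets are not symmetric, and we need the following variant. For sets with Gaussian barycentre at the origin it is the inequality of Nakamura and Tsuji \cite{NT}. The doubling argument in the proof goes back to K.~Ball and also underlies their work. Exponential tilts have been used to restore centring in a related problem by Mulgund \cite{Mul}.

\begin{lem}\label{tilt}
Let $K_1,\dots,K_n$ be closed convex sets containing the origin in their interiors. Then
$$\gamma\Big(\bigcap_iK_i\Big)\ge\prod_ic(K_i),\qquad\text{where }c(K)=\inf_\lambda\int_Ke^{\lambda\cdot z}\,d\gamma(z).$$
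\end{lem}

\begin{proof}
For a function $g\ge0$ define
$$\mathcal Dg(u)=\int g\Big(\frac{u+v}{\sqrt2}\Big)\,g\Big(\frac{u-v}{\sqrt2}\Big)\,d\gamma(v).$$
If $g$ is bounded and log-concave, so is $\mathcal Dg$, by Pr\'ekopa's theorem. Moreover, the integrand is then even and log-concave in $v$. The rotation invariance of $\gamma\otimes\gamma$ and \eqref{gci}, applied for each fixed $u$, give
$$\Big(\int\prod_ig_i\,d\gamma\Big)^2\ge\int\prod_i\mathcal Dg_i\,d\gamma$$
for all bounded log-concave $g_i$. Iterating $j$ times and writing $N=2^j$,
\begin{equation}\label{iterate}
\gamma\Big(\bigcap_iK_i\Big)^N\ge\int\prod_i\mathcal D^j1_{K_i}\,d\gamma.
\end{equation}

Since the origin is interior to $K_i$, the integral defining $c(K_i)$ tends to infinity with $|\lambda|$. It therefore attains its minimum at some $\lambda_i$. At this minimum, $f_i(z)=1_{K_i}(z)e^{\lambda_i\cdot z}/c(K_i)$ is a probability density with respect to $\gamma$, with mean zero. From the definition of $\mathcal D$,
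$$\mathcal D^j1_{K_i}(u)=c(K_i)^N\,e^{-\sqrt N\lambda_i\cdot u}\,\mathcal D^jf_i(u).$$
The measure $(\mathcal D^jf_i)\gamma$ is the law of $(Z_1+\dots+Z_N)/\sqrt N$, where the $Z$'s are independent with law $f_i\gamma$. This law has a bounded Lebesgue density, mean zero and a finite nonsingular covariance. By the local central limit theorem \cite[Theorem 19.1]{BhR}, the densities of the normalized sums converge uniformly to a Gaussian density. Hence the functions $\mathcal D^jf_i$ are bounded below on $\{|u|\le1\}$ by a positive constant, for all large $j$.

Restricting the integral in \eqref{iterate} to this ball, we find $\kappa>0$, independent of $j$, such that
$$\gamma\Big(\bigcap_iK_i\Big)^N\ge\kappa\,e^{-\sqrt N\,|\sum_i\lambda_i|}\prod_ic(K_i)^N.$$
Take $N$-th roots and let $j\to\infty$.
\end{proof}

\begin{lem}\label{rare}
Let $(\xi_a)$ be a countable centred Gaussian family. For $i=1,\dots,n$, let $E_i$ be a countable union of events of the form $\{\xi_a>h\}$, with $h\in\R$. If $\P(E_i)\le\kappa\le1/10$ for all $i$, then
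$$\P\Big(\bigcap_iE_i^c\Big)\ge\exp\Big(-(1+C\sqrt\kappa)\sum_i\P(E_i)\Big).$$
\end{lem}

\begin{proof}
By monotone convergence we may assume that the unions are finite. Then $E_i^c=\{Z\in K_i\}$ for a standard Gaussian vector $Z$ and closed convex sets $K_i$. Since $\gamma(K_i)>1/2$, the origin is interior to $K_i$. By Lemma \ref{tilt}, it suffices to show that
\begin{equation}\label{cK}
\gamma(K)=1-\delta,\quad0<\delta\le\tfrac1{10}\qquad\Longrightarrow\qquad\log c(K)\ge-\delta-C\delta^{3/2}.
\end{equation}
Let $\varphi=\Phi'$, and define $a>1$ by $\Phi(a)=1-\delta$. Among sets of Gaussian measure $1-\delta$, the integral of $e^{\lambda\cdot z}$ is least on a half-space orthogonal to $\lambda$. Hence
$$\log c(K)\ge\inf_{l\ge0}\psi(l),\qquad\psi(l)=\log\int_{-\infty}^ae^{ls}\varphi(s)\,ds=\frac{l^2}2+\log\Phi(a-l).$$
The function $\psi$ is convex, and $\psi'(l)=l-\varphi(a-l)/\Phi(a-l)$. In particular $-2\varphi(a)\le\psi'(0)<0$ and $\psi'(1)\ge1-2\varphi(0)>0$. The minimum point $l_*$ thus lies in $(0,1)$, and $\psi'(l_*)=0$ gives $l_*\le2\varphi(a-1)$. By convexity,
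$$\psi(l_*)\ge\psi(0)+l_*\psi'(0)\ge\log(1-\delta)-4\varphi(a)\varphi(a-1).$$
Since $\delta\ge c\varphi(a)/a$, we have $\varphi(a)\varphi(a-1)\le Ce^{-a^2+a}\le C\delta^{3/2}$. This proves \eqref{cK}.
\end{proof}

\begin{proof}[Proof of \eqref{lowerS}]
Suppose first that $t\le L$. If $1/d\le\rho\le d/L^4$, then $\rho H(t)\le\rho(L+2)\le2d/L^3$, and Proposition \ref{key} with $k=1$ gives the result.

If $\rho<1/d$, a union bound is enough. Let $R_s=|x+b_s/d-p|$. By It\^o's formula, $d\log R_s$ has drift $(1-2/d)R_s^{-2}$, and its quadratic variation grows at rate $2R_s^{-2}$. It is therefore a time change of $u\mapsto d\log r_p+(1-2/d)u-w_u$, by the clock $\int_0^sR^{-2}$. This clock does not exceed $s$ until the ball is hit. So the ball centred at $p$ is hit by time $t$ with probability at most $\P(m(t)+2t/d\ge d\log r_p)$. The integral of this bound over $x\in\R^d$ equals $\omega_de^{2t/d}H(t)$. Hence
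$$S_X(t)\ge1-\rho e^{2t/d}H(t)-o_n(1),$$
which implies \eqref{lowerS} because $\rho H(t)\le(L+2)/d$.

Finally, let $t>L$. By the spectral theorem, $S_X(t)=\int e^{-\lambda t}\,d\sigma(\lambda)$ for a positive measure $\sigma$ of mass at most one. H\"older's inequality gives $S_X(t)\ge S_X(L)^{t/L}$. We conclude from the case $t=L$, since $tH(L)/L\le(1+2/L)H(t)$.
\end{proof}

For the opposite inequality we introduce the normalized volume of the Wiener sausage and its Laplace transform:
$$V_t=\frac1{\omega_d}\Big|\bigcup_{s\le t}\overline{B(b_s/d,1)}\Big|,\qquad P_\rho(t)=\E\,e^{-\rho V_t}.$$
The inequality in \eqref{smol} below is the classical capacity bound for random traps (compare \cite{RT}). We include a proof.

\begin{lem}\label{random}
Let $d\ge3$, and let the centres be independent and uniform in $Q$. Then $\E S_X(t)\to P_\rho(t)$ as $n\to\infty$, and
\begin{equation}\label{smol}
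\ran(\rho)=\int_0^\infty P_\rho(t)\,dt\le\frac d{(d-2)\rho}.
\end{equation}
Moreover, for $0<\rho'\le\rho$ and $t_0\ge0$,
\begin{equation}\label{tailP}
\int_{t_0}^\infty P_\rho(t)\,dt\le\frac3{\rho'}\,P_{\rho-\rho'}(t_0).
\end{equation}
In particular,
\begin{equation}\label{largerho}
\ran(\rho)\le3e^{1-\rho}\qquad\text{for }\rho\ge1.
\end{equation}
\end{lem}

\begin{proof}
Condition on a path which starts at $x$ and stays in $Q$ until time $t$, and let $W$ be its sausage. The path meets no ball with probability $(1-|W\cap Q|/|Q|)^n$. This gives $\E S_X(t)\to P_\rho(t)$. If $\ell>2$, reflection in the faces of $Q$ folds $W$ into $W\cap\overline Q$, at most $2^d$ to one. Therefore $\E S_X(t)\le P_{2^{-d}\rho}(t)$.

Let $\|\cdot\|^2$ be the Newtonian energy, with kernel $\Gamma(x)=\kappa_d|x|^{2-d}$ and $\kappa_d=1/(d(d-2)\omega_d)$. Let $\sigma_p$ be the uniform probability on $\partial B(p,1)$, so that $\|\sigma_p\|^2=\kappa_d$, and put $\nu=\frac{|Q|}n\sum_p\sigma_p$. The solution $u\in H^1_0(D_X)$ of $-\Delta u=1$, extended by zero, vanishes on these spheres. Hence
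$$\int|\nabla u|^2=\int u=\int u\,d(1_Q-\nu)\le\Big(\int|\nabla u|^2\Big)^{1/2}\|1_Q-\nu\|.$$
By independence of the centres,
$$\E\int u\le\E\|1_Q-\nu\|^2\le\|1_Q-1_Q*\sigma_0\|^2+\frac{|Q|^2}n\,\kappa_d.$$
We have $1_Q-1_Q*\sigma_0=-\Delta(1_Q*g)$ with $g=(\Gamma-\kappa_d)_+$. The field $\nabla(1_Q*g)$ is bounded independently of $n$ and vanishes at distance greater than one from $\partial Q$. So the first term on the right is $o_n(1)|Q|$. By \eqref{repr},
$$\int_0^\infty\E S_X(t)\,dt\le\frac d{(d-2)\rho}+o_n(1).$$
Fatou's lemma gives the inequality in \eqref{smol}, for every $\rho$. In particular $P_{2^{-d}\rho}$ is integrable, and dominated convergence gives the equality.

The volume $V_{t_0+t}$ is at least $V_{t_0}$. It is also at least the normalized volume swept during $[t_0,t_0+t]$, which is independent of $V_{t_0}$. Hence $P_\rho(t_0+t)\le P_{\rho-\rho'}(t_0)P_{\rho'}(t)$, and \eqref{tailP} follows from \eqref{smol}. Taking $t_0=0$ and $\rho'=1$ gives \eqref{largerho}.
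\end{proof}

\begin{proof}[Proof of \eqref{upperS}]
Let $\rho\le d^{1/4}$, $t\le L/8$ and $\eta=d^{-1/3}$. Let $G$ be the event that $|b_s|^2/(2d)\le s+\eta$ for all $s\le L/8$. Since $\rho H(t)\le d^{1/4}(L+2)$, Lemma \ref{norm} gives
$$\P(G^c)\le2e^{-8d^{1/3}/L^2}=o(1)\,e^{-\rho H(t)}.$$
For a unit vector $e$, put $m_e=\max_{s\le t}(e\cdot b_s-s)\ge0$. At a time where the maximum is attained we have $e\cdot b_s\ge0$. By \eqref{expand}, on $G$ the sausage contains every point $re$ with $r\ge1$ and $\frac d2(r^2-1)\le m_e-\eta$. It also contains the unit ball.

Let $de$ be the uniform probability on the sphere and $\xi_e=\min\{e^{m_e},d\}$. Using $(1+2y/d)^{d/2}\ge e^{y-y^2/d}$ for $0\le y\le L$, we obtain on $G$
$$V_t\ge\int\Big(1+\frac2d(m_e-\eta)_+\Big)^{d/2}de\ge e^{-2\eta}\int\xi_e\,de.$$
The last integral is the average of $d^{-1}\sum_i\xi_{e_i}$ over all orthonormal bases $(e_i)$. For each basis the variables $\xi_{e_i}$ are independent copies of $\xi=\min\{e^{m(t)},d\}$. With $\tilde\rho=\rho e^{-2\eta}$, Jensen's inequality therefore gives
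$$P_\rho(t)-\P(G^c)\le\big(\E e^{-\tilde\rho\xi/d}\big)^d\le\exp\Big(-\tilde\rho\,\E\xi+\frac{\rho^2}{2d}\,\E\xi^2\Big).$$
By \eqref{doob}, $\E e^{2m(t)}\le4e^{2t}\le4d^{1/4}$. Thus $\E\xi^2\le4d^{1/4}$, and $\E\xi\ge H(t)-d^{-1}\E e^{2m(t)}\ge H(t)-4d^{-3/4}$. Since also $\eta\rho H(t)\to0$, the exponent is at most $-\rho H(t)+o(1)$, uniformly. By Lemma \ref{random}, this proves \eqref{upperS} and completes the proof of Theorem \ref{survival}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The first inequality of \eqref{sandwich} follows from \eqref{repr}, \eqref{lowerS} and Fatou's lemma.

We next show that $\Theta_d\ge(1-o(1))\Theta$ on $(0,d^{1/4}]$. For $\rho\le1$ this follows from the inequality just proved and \eqref{scaling}. For $1\le\rho\le d^{1/4}$ and $t\le L$, the error in the exponent of Proposition \ref{key}, with $k=1$, is at most $CL^{5/2}d^{-1/8}=o(1)$. Hence $\Theta_d(\rho)\ge(1-o(1))\int_0^Le^{-\rho H}dt$. By \eqref{Thetabounds}, the remaining integral satisfies
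$$\int_L^\infty e^{-\rho H(t)}dt\le\frac{e^{-\rho(1+L)}}\rho\le C(1+\rho)e^{-\rho L}\,\Theta(\rho)=o(1)\,\Theta(\rho).$$

Now we show that $\ran\le(1+o(1))\Theta$ on the same interval. For $\rho\le L^{-1/2}$, compare \eqref{smol} with $\Theta(\rho)\ge e^{-2\rho}/\rho$. For $L^{-1/2}\le\rho\le d^{1/4}$, use \eqref{upperS} on $[0,L/8]$. For later times, \eqref{tailP} with $\rho'=\rho/2$, followed by \eqref{upperS} and \eqref{Thetabounds}, gives
$$\int_{L/8}^\infty P_\rho(t)\,dt\le\frac C\rho\,e^{-\rho L/16}\le C(1+\rho)e^{\rho-\rho L/16}\,\Theta(\rho)=o(1)\,\Theta(\rho).$$
Since $\Theta_d\le\ran$, this proves \eqref{ratio}.

It remains to prove the last inequality of \eqref{sandwich}. For $\rho\le d^{1/4}$ it follows from \eqref{ratio}, because \eqref{scaling} gives $\Theta((1-\ve)\rho)\ge\Theta(\rho)/(1-\ve)$. For $\rho\ge d^{1/4}$ it follows from \eqref{largerho} and \eqref{Thetabounds} as soon as $\ve_d\ge d^{-1/8}$, since then $\ve_d\rho\ge\sqrt\rho$.
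\end{proof}

\section{Some properties of the function $\Theta$}\label{sec4}

The function $H$ is known in extreme value theory. It enters the definition of Pickands' constants \cite{Pic} and describes the maximum of the Brown--Resnick process \cite{BrR}. This explains its role here: for independent centres, the quantities $d\log|x+b_s/d-p|$ behave like independent Brownian motions with unit drift, started from a Poisson process of intensity $\rho e^ydy$. We recall the computation of $H$ and prove the estimates used in the previous sections.

\begin{prop}\label{propH}
For $t\ge0$,
$$H(t)=(2+t)\,\Phi\big(\sqrt{t/2}\big)+\sqrt{t/\pi}\;e^{-t/4}.$$
The function $H$ is concave in $t$ and convex in $\sqrt t$, and $1+t\le H(t)\le2+t$.
\end{prop}

\begin{proof}
The law of the maximum of a Brownian motion with drift is
\begin{equation}\label{maxlaw}
\P(m(t)>y)=\Phi\Big(\frac{-t-y}{\sqrt{2t}}\Big)+e^{-y}\,\Phi\Big(\frac{t-y}{\sqrt{2t}}\Big),\qquad y\ge0.
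\end{equation}
Multiplying by $e^y$ and integrating, we get
$$H(t)=1+\E(e^{w_t-t}-1)_++\E(t+w_t)_+.$$
The two expectations equal $2\Phi(\sqrt{t/2})-1$ and $t\,\Phi(\sqrt{t/2})+\sqrt{t/\pi}\,e^{-t/4}$, which gives the formula. Differentiating it,
$$H'=\Phi\big(\sqrt{t/2}\big)+\frac{e^{-t/4}}{\sqrt{\pi t}},\qquad H''=-\frac{e^{-t/4}}{2\sqrt\pi\,t^{3/2}},\qquad\big(\sqrt t\,H'\big)'=\frac{\Phi(\sqrt{t/2})}{2\sqrt t}.$$
The concavity and convexity follow. Since $H'$ decreases to $1$, the function $H(t)-t$ increases, from $1$ at $t=0$ to $2$ at infinity.
\end{proof}

\begin{prop}\label{propTheta}
The function $\Theta$ is smooth, $\Theta''>0$, and $-\Theta'$ is a decreasing bijection of $(0,\infty)$. For $\rho>0$ and $a\ge1$,
\begin{gather}
a^{-2}\le\frac{e^{a\rho}\,\Theta(a\rho)}{e^\rho\,\Theta(\rho)}\le a^{-1},\label{scaling}\\
\max\Big\{\frac{e^{-2\rho}}\rho,\ \frac{c\,e^{-\rho}}{\rho(1+\rho)}\Big\}\le\Theta(\rho)\le\frac{e^{-\rho}}\rho.\label{Thetabounds}
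\end{gather}
Moreover, $\Theta(\rho)\sim1/\rho$ as $\rho\to0$ and $\Theta(\rho)\sim\pi e^{-\rho}/(2\rho^2)$ as $\rho\to\infty$.
\end{prop}

\begin{proof}
The first assertions follow by differentiating under the integral sign in \eqref{defH}. By Proposition \ref{propH},
$$H(at)-1\le a\,(H(t)-1)\le H(a^2t)-1.$$
Inserting this in $e^{a\rho}\Theta(a\rho)=\int_0^\infty e^{-a\rho(H-1)}dt$ gives \eqref{scaling}. The bounds $1+t\le H\le2+t$ give $e^{-2\rho}\le\rho\,\Theta(\rho)\le e^{-\rho}$. For $\rho\ge1$, \eqref{scaling} gives $\rho^2e^\rho\Theta(\rho)\ge e\,\Theta(1)$. These facts prove \eqref{Thetabounds} and the behaviour at zero.

Finally, $H(t)-1\sim2\sqrt{t/\pi}$ as $t\to0$, and $H(t)-1\ge2\sqrt{t/\pi}$ by convexity in $\sqrt t$. The substitution $t=s^2/\rho^2$ and dominated convergence give
$$\rho^2e^\rho\,\Theta(\rho)\to\int_0^\infty2s\,e^{-2s/\sqrt\pi}\,ds=\frac\pi2.\qedhere$$
\end{proof}

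Replacing $\Theta(\rho)$ by its dilute form $1/\rho$ turns \eqref{law} into the rule $\mu_*\propto f$ anticipated in \cite{BSV}. Equation \eqref{law} shows how this rule changes at positive volume. It would be interesting to understand the remaining range $d/(\log d)^4<\rho\lesssim d\log d$. It contains the first zero of $\Theta_d$, which is tied to the problem of the thinnest covering of space by equal balls.

\section{The first eigenvalue and the maximal displacement}\label{sec5}

One may also place the balls so as to maximize the first Dirichlet eigenvalue $\lambda_1$, or to minimize the largest displacement. Independent centres are not optimal for these criteria, since they leave arbitrarily large empty regions in $Q$ as $n\to\infty$. The bounds of Section \ref{sec3} are nevertheless sharp, and they are attained asymptotically by periodic configurations.

\begin{teo}\label{other}
Fix $\rho>0$ and let $\omega_d\alpha^d=\rho$. Put
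$$\Lambda_{d,n}=\frac{\alpha^2}{d^2}\,n^{-2/d}\sup_\Sigma\lambda_1(I^d\setminus\Sigma),\qquad U_{d,n}=\frac{d^2}{\alpha^2}\,n^{2/d}\inf_\Sigma\|u_{1,\Sigma,I^d}\|_\infty,$$
where $\Sigma$ ranges over $\aan(I^d)$. Then
$$\lim_{d\to\infty}\limsup_{n\to\infty}|\Lambda_{d,n}-\rho|=0,\qquad\lim_{d\to\infty}\limsup_{n\to\infty}\Big|\frac{U_{d,n}}{\log d}-1\Big|=0.$$
\end{teo}

\begin{proof}
In the variables of Section \ref{sec2}, $\Lambda_{d,n}=\sup_Xd^{-2}\lambda_1(D_X)$ and $U_{d,n}=\inf_X\sup_x\E\tau_x$. Fix $0<\ve<1/100$.

\emph{Bounds for every configuration.} We have $S_X(L)\le e^{-L\lambda_1(D_X)/d^2}$. By \eqref{lowerS} and $H(L)\le L+2$, it follows that $\limsup_n\Lambda_{d,n}\le\rho+o(1)$.

Next take $t=(1-\ve)L$, $k=\lceil d^{1-\ve/2}\rceil$ and $\beta=1+\ve$. By Jensen's inequality and \eqref{doob},
$$\frac{H_k(t)}k\le\frac{(k\,\E e^{\beta m(t)})^{1/\beta}}k\le\frac\beta\ve\exp\Big(-\frac\ve\beta(\log k-\beta t)\Big).$$
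To make the exponent negative, we shorten the time to $t=(1-\ve)L/\beta$; the displayed bound holds for every $t$. Then $\log k-\beta t\ge\ve L/2$, so $H_k(t)=o(k)$. Proposition \ref{key} applies and gives
$$\sup_x\P(\tau_x>t)\ge e^{-2\rho H_k(t)/k}-o_n(1)=1-o(1)-o_n(1).$$
Since $\E\tau_x\ge t\,\P(\tau_x>t)$, we obtain $\liminf_nU_{d,n}\ge(1-3\ve)L$ for large $d$.

\emph{Attainment.} Take the points of the periodic set of Lemma \ref{periodic} below which lie at distance less than one from $Q$. For large $n$ there are at most $n$ of them, and we complete them arbitrarily to a family $X$. Put $q(t)=\sup_x\P(\tau_x>t)$. Applying the heat semigroup to a nonnegative first eigenfunction gives $e^{-t\lambda_1(D_X)/d^2}\le q(t)$. The Markov property gives $\sup_x\E\tau_x\le t/(1-q(t))$.

With $t=L^2$, the lemma yields $d^{-2}\lambda_1(D_X)\ge(1-10\ve)\rho$ for large $d$. With $t=(1+4\ve)L$, it yields $q(t)=o(1)$, hence $\sup_x\E\tau_x\le(1+5\ve)L$. Since $\ve$ is arbitrary, the proof is complete.
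\end{proof}

In the last lemma we use Slepian's inequality \cite{Sle}. For a centred Gaussian family with given variances, it states that $\P(\xi_a\le h_a\text{ for all }a)$ does not decrease when the covariances increase.

\begin{lem}\label{periodic}
Fix $\rho>0$ and $0<\ve<1/100$. For large $d$ there is a periodic set $Y\subset\R^d$, with fewer than $\rho/\omega_d$ points per unit volume, with the following property. For every $x\in\R^d$ and every $t\in[(1+4\ve)L,L^2]$, the probability that $x+b_s/d$ avoids the closed unit balls centred at $Y$ until time $t$ is at most
$$\exp\Big(-(1-8\ve)\,\rho\,\big((1-\ve)t-(1+\ve)L\big)\Big)+\exp(-d^{1/5}).$$
\end{lem}

\begin{proof}
In this proof constants may depend on $\rho$ and $\ve$.

\emph{Construction.} Let $Y$ be the periodic lift of a Poisson process of intensity $(1-\ve)\rho/\omega_d$ on $\R^d/(4\Z)^d$. It satisfies the density bound with probability tending to one. Fix $x$. For each integer $j$ with $(1+\ve)L\le j\ve\le L^2$, consider the shell $\{p:j\ve\le y_p<(j+1)\ve\}$, and put
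$$n_j=\big\lfloor(1-3\ve)\rho\,\ve\,e^{j\ve}\big\rfloor\ge c\,d^{1+\ve}.$$
These shells lie in $B(x,2)$, which embeds in the torus. The number of points in the $j$-th shell is Poisson, with mean at least $(1-o(1))(1-\ve)\rho\ve e^{j\ve}$. By Chernoff's bound it is at least $\lceil(1+\ve)n_j\rceil$, except with probability $\exp(-cd^{1+\ve})$.

Given these numbers, the directions $e_p$ are independent and uniform. We inspect $\lceil(1+\ve)n_j\rceil$ points of each shell in turn, and keep $p$ if $e_p\cdot e_{p'}\le d^{-1/4}$ for all the points $p'$ already kept. At most $Ce^{L^2}$ points are inspected, and each excludes a cap of measure at most $e^{-\sqrt d/2}$. The conditional probability of each rejection is thus $o(1)$. By the binomial Chernoff bound, at least $n_j$ points are kept in the $j$-th shell, except with probability $\exp(-cd^{1+\ve})$.

The torus has a $d^{-3}$-net with $e^{O(dL)}$ points. By a union bound we can fix $Y$ so that the selection succeeds in every shell, at every point of the net. Moving $x$ by $d^{-3}$ changes each relevant $y_p$ by $O(d^{-2})$ and each $e_p$ by $O(d^{-3})$. Hence, for \emph{every} $x$, there are disjoint groups of $n_j$ points with $0<y_p\le(j+2)\ve$, such that any two selected points satisfy
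$$e_p\cdot e_{p'}\le\delta:=2d^{-1/4}.$$

\emph{Survival.} Fix $x$ and $t$, and use only the groups with $j\ve\le(1-\ve)t$. By Lemma \ref{norm}, we have $|b_s|^2/(2d)\le s+\ve$ for all $s\le L^2$, except with probability $2e^{-cd/L^4}$. On this event, \eqref{expand} and $r_p\ge1$ show that a surviving path satisfies
\begin{equation}\label{constraints}
e_p\cdot b_s\le y_p+s+\ve\qquad\text{for all selected }p\text{ and all }s\le t.
\end{equation}
By Slepian's inequality, the probability of \eqref{constraints} does not decrease if we replace $e_p\cdot b$ by $\sqrt\delta\,w^0+\sqrt{1-\delta}\,w^p$, where $w^0$ and the $w^p$ are independent copies of $w$. By \eqref{doob}, $\sqrt\delta\,w^0_s\ge-\ve$ for all $s\le L^2$, except with probability $e^{-cd^{1/4}/L^2}$. The survival probability is therefore at most
$$\exp\Big(-\sum_p\pi_p\Big)+\exp(-d^{1/5}),\qquad\pi_p=\P\Big(\max_{s\le t}\big(\sqrt{1-\delta}\,w_s-s\big)>y_p+2\ve\Big).$$
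For $p$ in the $j$-th group, put $a=(j+4)\ve\ge y_p+2\ve$. Brownian scaling and \eqref{maxlaw} give
$$\pi_p\ge e^{-a/(1-\delta)}\,\Phi\bigg(\frac{t-a}{\sqrt{2(1-\delta)t}}\bigg)=(1-o(1))\,e^{-a},$$
because $\delta L^2\to0$ and $t-a\ge\ve(t-4)$. Each group thus contributes at least $(1-o(1))(1-7\ve)\rho\ve$ to $\sum_p\pi_p$. The number of groups is at least $\ve^{-1}((1-\ve)t-(1+\ve)L)-1$, and this tends to infinity uniformly in $t$. The stated bound follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BhR} R.~N. Bhattacharya and R. Ranga Rao, \emph{Normal Approximation and Asymptotic Expansions}, Wiley, 1976.

\bibitem{BJR} G. Bouchitt\'e, C. Jimenez and M. Rajesh, Asymptotique d'un probl\`eme de positionnement optimal, \emph{C. R. Math. Acad. Sci. Paris} 335 (2002), 853--858.

\bibitem{BrR} B.~M. Brown and S.~I. Resnick, Extreme values of independent stochastic processes, \emph{J. Appl. Probab.} 14 (1977), 732--739.

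\bibitem{BBV} D. Bucur, G. Buttazzo and A. de Villeroch\'e, Shape optimization with inradius constraint and emergence of honeycomb structures, arXiv:2610.08072.

\bibitem{BSV} G. Buttazzo, F. Santambrogio and N. Varchon, Asymptotics of an optimal compliance-location problem, \emph{ESAIM Control Optim. Calc. Var.} 12 (2006), 752--769; arXiv:math/0503426.

\bibitem{CdC} H. Cohn and M. de Courcy-Ireland, The Gaussian core model in high dimensions, \emph{Duke Math. J.} 167 (2018), 2417--2455.

\bibitem{EFR} P. Erd\H os, L. Few and C.~A. Rogers, The amount of overlapping in partial coverings of space by equal spheres, \emph{Mathematika} 11 (1964), 171--184.

\bibitem{HK} S. Hoehner and G. Kur, On the optimality of random partial sphere coverings in high dimensions, arXiv preprint, 2025.

\bibitem{Mul} A. Mulgund, Stochastic domination of Gaussian maxima: a resolution of the weak simplex conjecture, arXiv preprint, 2026.

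\bibitem{MS} C.~B. Muratov and T.~M. Simon, Wigner crystallization in the plane, arXiv:2612.00414.

\bibitem{NT} S. Nakamura and H. Tsuji, The Gaussian correlation inequality for centered convex sets and the case of equality, arXiv:2504.04337.

\bibitem{OAI} OpenAI, Triangular minimality for planar Coulomb renormalized energy, preprint, 2026, github.com/openai/math.

\bibitem{Pic} J. Pickands III, Upcrossing probabilities for stationary Gaussian processes, \emph{Trans. Amer. Math. Soc.} 145 (1969), 51--73.

\bibitem{Rog} C.~A. Rogers, A note on coverings, \emph{Mathematika} 4 (1957), 1--6.

\bibitem{Roy} T. Royen, A simple proof of the Gaussian correlation conjecture extended to some multivariate gamma distributions, \emph{Far East J. Theor. Stat.} 48 (2014), 139--145.

\bibitem{RT} J. Rubinstein and S. Torquato, Diffusion-controlled reactions: mathematical formulation, variational principles, and rigorous bounds, \emph{J. Chem. Phys.} 88 (1988), 6372--6380.

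\bibitem{Sle} D. Slepian, The one-sided barrier problem for Gaussian noise, \emph{Bell System Tech. J.} 41 (1962), 463--501.

\bibitem{Zad} P.~L. Zador, Asymptotic quantization error of continuous signals and the quantization dimension, \emph{IEEE Trans. Inform. Theory} 28 (1982), 139--149.

\end{thebibliography}
\end{document}
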